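# A short proof that the coarse grid conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen and Davies constructed graphs with no 3-fat $(154\times154)$-grid minor that are not quasi-isometric, with prescribed constants, to any $K_n$-minor-free graph. We give a short, self-contained proof that uses no outside result except Menger's theorem. It also replaces $154$ by $29$ and gives a 2-fat $K_n$ minor.

## 1. Introduction

A *model* of a graph $J$ in a graph $G$ consists of disjoint connected *branch sets* $U_x\subseteq V(G)$ for $x\in V(J)$, and internally disjoint *branch paths*: for each $xy\in E(J)$, a $U_x$–$U_y$ path avoiding all other branch sets. The model is *$K$-fat* if any two of these sets and paths are at distance at least $K$ in $G$, unless they represent an edge of $J$ and one of its ends. Then $J$ is a *$K$-fat minor* of $G$. Merging branch sets along branch paths shows that a minor of a $K$-fat minor is again a $K$-fat minor.

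A map $f\colon V(G)\to V(H)$ is an *$(M,A)$-quasi-isometry* if every vertex of $H$ is within distance $A$ of its image and

$$M^{-1}d_G(u,v)-A\le d_H(f(u),f(v))\le M\,d_G(u,v)+A\qquad\text{for all }u,v\in V(G).\tag{Q}$$

**Theorem.** *For all integers $M,n\ge1$ and $A\ge0$ there is a finite graph $G$ such that*

1. *the $(29\times29)$-grid is not a 3-fat minor of $G$;*
2. *if a map $f\colon V(G)\to V(H)$ satisfies* (Q), *then $K_n$ is a 2-fat minor of $H$.*

In particular, $G$ has no 3-fat $(154\times154)$-grid minor and is not $(M,A)$-quasi-isometric to a graph with no $K_n$ minor. This is the main theorem of Albrechtsen and Davies [1, Theorem 1]. It refutes the coarse grid conjecture of Georgakopoulos and Papasoglu [4] and the weak fat minor conjecture of Davies, Hickingbotham, Illingworth and McCarty [3].

### Previous work

The proof in [1] is the only complete proof I know of. It modifies the recursive counterexample of Nguyen, Scott and Seymour [7] to the weak coarse Menger conjecture. It imports their lemma on pairs of distant paths, which in turn rests on [6]. Grids are excluded using a recursively built tree-decomposition and an analysis of highly connected sets in its bags and adhesion sets. The clique minor comes from an inductive lemma on paths avoiding balls, together with a transfer of separators across the quasi-isometry.

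Two later papers are closely related. Albrechtsen, Distel and Georgakopoulos [2] exclude a 3-fat $K_{2,2,2}$ while forcing a 2-fat $K_7$, but they do not force arbitrarily large cliques. Liu [5] proves the weak coarse Menger conjecture for graphs excluding a minor. Combined with lemmas of [1], this substantial theorem gives another route to the clique minor, but it does not exclude the grid.

### What is new

Our graph is a variant of those in [1, 7]. The mechanism of binary trees with interlacing long edges, stacked in levels and sharing one root, is due to Nguyen, Scott and Seymour. The use of Menger's theorem to find branch sets follows [1, 3]. The simplifications are as follows.

- **The graph is explicit.** Apart from the root and subdivision vertices, its vertices are dyadic intervals.
- **The quasi-isometry is used only once.** In effect it can only identify leaves of the same tree (Lemma 2), and every such identification leaves a clique minor (Lemma 1). We need neither ball-avoiding paths nor a transfer of separators.
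- **The lemma on distant paths is proved directly.** One minimal-counterexample argument handles all scales (Lemma 3), replacing the appeal to [6, 7].
- **Grids are excluded by looking at the smallest row or column** (Lemma 4). We need no tree-decomposition and no highly connected sets.

The constant $29$ is a by-product and is not optimised. The 2-fat conclusion is announced in [1, Section 5], where its proof is omitted as much more technical. Here it takes no extra work. We do not consider the further result of [1] on the coarse Erdős–Pósa property.

We use Menger's theorem in its usual form: in a finite graph, the maximum number of disjoint paths between two vertex sets equals the minimum size of a vertex set meeting all such paths.

## 2. The graph

Put
$$h=M(2M+3A+2),\qquad q=2^{h+2},\qquad L=nq^{n+1}.$$
A *dyadic interval* is an interval $[x,x+w)$, where $w\in\{1,2,4,\dots\}$ and $x$ is an integer multiple of $w$. We call $x$ its *position* and $w$ its *width*. Two dyadic intervals are either disjoint or nested.

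**The tree $T$.** It has a root $r$. Its other vertices are the dyadic intervals with position in $[0,L]$ and width $2^tq^j$, where $0\le t<h$ and $0\le j\le n$. Such a vertex has *level* $j$. If $t<h-1$, its parent is the dyadic interval of twice the width containing it. If $t=h-1$, its parent is $r$.

The word *leaf* always means a leaf of $T$, that is, a vertex with $t=0$. Level $j$ has one leaf at each multiple of $q^j$ in $[0,L]$. Every leaf is at distance $h$ from $r$.

**The graph $\Gamma$.** Its vertices are the leaves. Consecutive leaves of level $0$ are adjacent. A leaf of level $j\ge1$ at position $x$ has two *feet*, the numbers $x\pm\frac34q^j$, and is joined to every leaf positioned at one of its feet.

The edges from consecutive leaves $u,v$ of level $j\ge 1$ therefore interlace. The picture uses units of $q^j/4$.

```
level j          u--------------------.
                        .-------------|------v
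                        |             |
lower levels  ==========+=============+==========
position         0      1      2      3      4
```

**The graph $G$** is obtained from $T\cup\Gamma$ by replacing each edge of $\Gamma$ with a path of length $3h$, called a *long path*.

Two facts are immediate.

**(F1)** The feet of a leaf of level $j$ are odd multiples of $q^j/4$, so the leaves positioned there have level less than $j$. No number is a foot of two leaves: the largest power of $2$ dividing it determines $j$, and its residue modulo $q^j$ tells whether it is a left or a right foot.

**(F2)** Each component of $T-r$ consists of vertices of a single level $j$, all contained in one dyadic interval of width $q^{j+1}/4$.

## 3. The clique minor

Partition the leaves into *classes*, each contained in a component of $T-r$. Identify each class to a single vertex in $\Gamma$, and discard loops and parallel edges. We call any graph obtained in this way a *quotient* of $\Gamma$. The classes need not be connected in $\Gamma$.

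**Lemma 1.** *Every quotient $\Gamma^*$ of $\Gamma$ has a $K_n$ minor.*

*Proof.* Let $V_x$ be the set of classes containing a leaf at position $x$. For $1\le j\le n$, let $\Gamma_j^*$ be the subgraph induced by the classes of level less than $j$. We first observe:

$(*)$ *If $p$ is a multiple of $q^j/4$ and $x\le p\le y$, then every path in $\Gamma^*_j$ from $V_x$ to $V_y$ meets $V_p$.*

Indeed, by (F2), no class of level less than $j$ has leaves positioned strictly on both sides of $p$. Nor does an edge of $\Gamma$ whose higher end has level $i<j$, since its ends are positioned in some $[kq^i,(k+1)q^i]$ and $q^i$ divides $p$.

We show by induction that $\Gamma_j^*$ contains $j$ disjoint $V_0$–$V_L$ paths. This holds for $j=1$, since the leaves of level $0$ form a path in $\Gamma$.

Let $P_1,\dots,P_j$ be such paths in $\Gamma_j^*$, with $j<n$, and suppose the claim fails for $j+1$. By Menger's theorem, a set $X$ of at most $j$ classes meets all $V_0$–$V_L$ paths in $\Gamma_{j+1}^*$. Then $X$ consists of exactly one class from each $P_i$, so it contains no class of level $j$.

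Let $Z$ be the class of $X$ on $P_1$. By (F2), its leaves lie in a dyadic interval $[z,z+q^j/4)$. Choose a leaf $u$ of level $j$ whose position $x$ satisfies $|x-z|\le q^j/2$, and let $U$ be its class. All leaves in $Z$ are positioned strictly between the feet of $u$.

If $x=0$, then $U\in V_0$. Otherwise the left foot of $u$ is positive, and by $(*)$, $U$ has a neighbour on $P_1$ before $Z$. Likewise, either $U\in V_L$ or $U$ has a neighbour on $P_1$ after $Z$. So we can bypass $Z$ through $U$ and obtain a $V_0$–$V_L$ path avoiding $X$. This contradiction completes the induction.

Now take $n$ disjoint $V_0$–$V_L$ paths in $\Gamma_n^*$. By (F2), the leaves of level $n$ at positions $kq^{n+1}$, for $0\le k<n$, lie in distinct classes. Applying $(*)$ to their right feet shows that each of these classes has a neighbour on each of the $n$ paths. Hence $\Gamma^*$ has a $K_{n,n}$ minor, and so a $K_n$ minor. ∎

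**Lemma 2.** *If $f\colon V(G)\to V(H)$ satisfies* (Q), *then some quotient of $\Gamma$ is a 2-fat minor of $H$.*

*Proof.* For $X\subseteq V(G)$, let $\widehat X$ be the set of vertices of $H$ within distance $M+A$ of $f(X)$. By (Q), if $X$ is connected then so is $\widehat X$. Also, if $d_G(X,Y)\ge h$, then
$$d_H(\widehat X,\widehat Y)\ge h/M-A-2(M+A)=2.$$

Divide each long path into three consecutive subpaths of length $h$. For $e\in E(\Gamma)$, let $N_e$ be the vertex set of the middle third of its long path. For a leaf $v$, let $S_v$ be the union of the vertex sets of the thirds containing $v$. The following pairs are at distance at least $h$ in $G$:

- (a) $N_e$ and $N_{e'}$, if $e\ne e'$;
- (b) $N_e$ and $S_v$, if $v$ is not an end of $e$;
- (c) $S_u$ and $S_v$, if $u,v$ lie in different components of $T-r$.

For (c), note that a path between the two sets contains either $r$ or an entire middle third.

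Our branch sets are the components of the subgraph of $H$ induced by $\bigcup_v\widehat{S_v}$. They are pairwise at distance at least $2$. Put leaves $u,v$ in the same class when $\widehat{S_u}$ and $\widehat{S_v}$ lie in the same branch set. By (c), each class lies in a component of $T-r$, so this defines a quotient $\Gamma^*$.

For each edge of $\Gamma^*$, choose an edge $e=uv$ of $\Gamma$ representing it. The connected set $\widehat{N_e}$ meets both $\widehat{S_u}$ and $\widehat{S_v}$, so it contains a path between the corresponding branch sets. By (a) and (b), these paths complete a 2-fat model of $\Gamma^*$. ∎

Lemmas 1 and 2 prove part 2 of the Theorem.

## 4. No fat grid

We work in the unsubdivided graph $F=(T\cup\Gamma)-r$. Two vertex sets or paths in $F$ are *far* if their distance in $T$ is at least $3$. This distance is measured in all of $T$, so any two children of $r$ are at distance $2$.

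A path in $F$ *crosses* a dyadic interval $I=[a,b)$ if all its vertices are narrower than $I$ and its ends are leaves, one at a position at most $a$ and the other at a position at least $b$. The next lemma is our version of [7, 2.1].

**Lemma 3.** *No two far paths cross the same dyadic interval.*

*Proof.* Suppose that far paths $P,Q$ cross $I$, and choose such a counterexample with $I$ as narrow as possible. Let $j$ be the highest level whose leaves are narrower than $I$. Then $P$ and $Q$ use only levels at most $j$.

Cut $P$ and $Q$ at every leaf into *steps*. Each step is either an edge of $\Gamma$ or a path in $T-r$ between two leaves of the same level. An *arc* is a step of the second kind at level $j$.

A *gap* is a pair $(u,v)$ of consecutive leaves of level $j$ contained in $I$, with $u$ on the left. An arc *covers* this gap if it has one end at or to the left of $u$ and the other at or to the right of $v$. No arc covers the gap in the middle of $I$, since the top vertex of such an arc would contain $I$.

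Choose an uncovered gap $(u,v)$ with $d_T(u,v)$ minimum. Let $Y$ be the $u$–$v$ path in $T$, and let $y$ be its top vertex, possibly $r$.

**(1)** *Every vertex $z\notin\{u,v,y\}$ of $Y$ lies on $P$ or $Q$.*

By symmetry, assume that the interval $z$ contains $u$ but not $v$. Then $z\subseteq I$, and $u$ is the rightmost leaf descending from $z$. By the choice of $(u,v)$, some arc covers the gap in the middle of $z$. This arc does not cover $(u,v)$, so its right end lies in the right half of $z$. Its left end does not, so the arc passes through $z$. This proves (1).

If $j=0$, the only step that can pass the uncovered gap is the edge $uv$. Then both paths contain this edge, which is impossible. Hence $j\ge1$.

Use coordinates with unit $q^j/4$, so that $u$ is at $0$ and $v$ is at $4$, as in the picture. Call a step *low* if it uses only levels less than $j$. All vertices of a low step have width less than $1$. The *span* of a step is the interval between the positions of its ends. Since $(u,v)$ is uncovered, the definition of $\Gamma$ gives:

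**(2)** *A step whose span meets the open interval $(0,4)$ is low, or is an edge from $u$ to position $3$, or is an edge from $v$ to position $1$.*

For $i\in\{0,1,2,3\}$, let $I_i=[i,i+1)$. By the minimality of $I$, the paths $P$ and $Q$ cannot both have subpaths crossing $I_i$. However, each has a subpath from a leaf at position at most $i$ to a leaf at position at least $i+1$, made of steps whose spans meet $(i,i+1)$. If these steps are all low, that subpath crosses $I_i$.

Taking $i=0$ and using (2), we find that one of the paths, say $P$, contains an edge from $u$ to position $3$. Taking $i=3$, we find that $v$ lies on $P$ or $Q$. Together with (1), this puts every vertex of $Y-y$ on $P$ or $Q$. Successive vertices of $Y-y$ are at distance at most $2$ in $T$, and the paths are far, so all these vertices lie on $P$. Thus $Q$ avoids $u$ and $v$. By (2), it has subpaths crossing $I_2$ and $I_3$.

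Now follow $P$ from $u$ along its edge to position $3$, and continue until the next leaf positioned outside $(2,4)$. Such a leaf exists because neither end of $P$ is positioned in $(2,4)$. After the first edge, each step has an end in $(2,4)$ and avoids $u$, so by (2) it is low. These steps form a subpath of $P$ crossing $I_2$ or $I_3$, a contradiction. ∎

**Lemma 4.** *Let $R_1,\dots,R_k$ and $C_1,\dots,C_k$ be connected vertex sets in $F$. Suppose that the $R_i$ are pairwise far, the $C_i$ are pairwise far, and every $R_i$ meets every $C_{i'}$. Then $k\le25$.*

*Proof.* For $w\in\{1,2,4,\dots\}$, a *$w$-window* is the set of all vertices of width less than $w$ contained in $[a,a+2w)$, for some multiple $a$ of $w$. All $1$-windows are empty, and for large $w$ some $w$-window contains all of $V(F)$.

Choose $w$ minimum such that some $2w$-window $W$ contains one of our $2k$ sets. By symmetry, assume that this set is $R_1$. Then every $C_i$ meets $W$, but no $C_i$ is contained in a $w$-window.

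Use coordinates with unit $w$, so that $W$ consists of the vertices of width at most $1$ in $[0,4)$. Call the intervals $[m,m+1)$, for $m\in\mathbb Z$, *cells*. A vertex is *small* if its width is less than $1$, and *big* otherwise. Let $B$ be the set of big vertices that belong to $W$ or have a small neighbour in $F$ contained in $[-1,5)$.

At most $7$ members of $B$ have width $1$, since their positions are integers in $[-1,5]$. A wider member is not in $W$ and has no small child, so it is a leaf with a foot in $[-1,5)$. By (F1), this foot is one of the $12$ multiples of $\frac12$ in $[-1,5)$, and it determines the leaf. Hence $|B|\le19$, and at most $19$ of the sets $C_i$ meet $B$.

We claim that each $C_i$ avoiding $B$ contains a path crossing one of the six cells in $[-1,5)$. By Lemma 3, this gives $k\le19+6=25$.

Take $c\in C_i\cap W$. It is small, since $c\notin B$. Let $D$ be the component containing $c$ of the subgraph of $F$ induced by the small vertices of $C_i$. Each small vertex lies in a cell. An edge of $T$ between small vertices stays in one cell, and an edge of $\Gamma$ between small vertices joins equal or adjacent cells. So the cells visited by $D$ are consecutive.

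Suppose that $D$ visits at most two cells. Then it lies within $[-1,5)$ and within a $w$-window, so it is not all of $C_i$. As $C_i$ is connected, $D$ has a big neighbour in $C_i$. This neighbour belongs to $B$, a contradiction.

Thus $D$ visits three consecutive cells, one of which contains $c$. It has a leaf in each of them, because only edges of $\Gamma$ change cells. A path in $D$ between leaves in the two outer cells crosses the middle cell, which lies in $[-1,5)$. This proves the claim. ∎

**Proof of part 1 of the Theorem.** Suppose that $G$ contains a 3-fat model of the $(29\times29)$-grid. For each row and each column of the grid, take the union of its branch sets and branch paths. These unions are connected. Those of distinct rows are at distance at least $3$ in $G$, as are those of distinct columns.

Discard the first and last rows and columns. At most one remaining row and one remaining column contain $r$, so we can keep $26$ rows and $26$ columns that avoid $r$. Intersect each with $V(T)$. The resulting sets are connected in $F$. Since $T\subseteq G$, the rows are pairwise far, and so are the columns.

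Each row still meets each column. Indeed, their common branch set represents a grid vertex of degree $4$, so four disjoint branch paths leave it. It therefore cannot lie in the interior of a long path, and so it contains a vertex of $T$.

This contradicts Lemma 4 with $k=26$. ∎
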